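\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\Large}{\thesection}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\HH}{\mathrm H}
\newcommand{\va}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}

\title{\Large\textbf{Short proofs of Smith--Thom inequalities\\ for real algebraic stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

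\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{Ambrosi and de Gaay Fortman proved a Smith--Thom inequality for
proper real Deligne--Mumford stacks with isolated stabilizers, and for quotients of
smooth real curves by finite groups that are abelian or act faithfully. We give
short proofs of these results and of the structure theorems that accompany them.
We also remove the properness assumption from the first result and the assumptions
on the group from the second.}
\end{abstract}

\section{Introduction}

This note simplifies the work of Ambrosi and de Gaay Fortman \cite{AdGF} on real
loci of Deligne--Mumford stacks. Their main application is an inequality between
Betti numbers, established in \cite[Theorems 1.5 and 1.6]{AdGF} with the help of two
structure theorems. We prove these four results, and the remaining theorem of their
introduction, without using any statement of \cite{AdGF} or of its companion
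\cite{AdGF-grp}.

\subsection{The Smith--Thom inequality for varieties and stacks.}
Put $G=\Gal(\CC/\RR)=\langle\sigma\rangle$, and
$h^*(T)=\dim\HH^*(T,\ZZ/2)$ for a space $T$. Smith theory gives
$h^*(X(\RR))\le h^*(X(\CC))$ for every real variety $X$.

By a \emph{real stack} we mean a separated Deligne--Mumford stack $\cX$ of finite
type over $\RR$. Its real and complex objects, taken up to isomorphism, form
topological spaces $\va{\cX(\RR)}$ and $\va{\cX(\CC)}$. A complex object with
automorphisms can have several real forms, so a bound for $h^*(\va{\cX(\RR)})$ must
take automorphisms into account. The bound proposed in
\cite[Conjecture 1.7]{AdGF-grp} uses the inertia stack $\cI_\cX$:
\begin{equation}\label{eq:ST}
h^*(\va{\cX(\RR)})\le h^*(\va{\cI_\cX(\CC)}).
\end{equation}

\subsection{General properties of the real locus.}
Let a finite $\RR$-group scheme $\Gamma$ act on a quasi-projective $\RR$-scheme $X$.
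A cocycle is an element $\gamma\in\Gamma(\CC)$ with $\gamma\sigma(\gamma)=1$. It
defines twists $X_\gamma$ and $\Gamma_\gamma$, with real structures
$x\mapsto\gamma\sigma(x)$ and $g\mapsto\gamma\sigma(g)\gamma^{-1}$.

\begin{theorem}[{\cite[Theorem 1.2]{AdGF}}]\label{thm:quotient}
Choose one cocycle $\gamma$ in each class of $\HH^1(G,\Gamma(\CC))$. Then
$\va{[X/\Gamma](\RR)}$ is canonically homeomorphic to
$\coprod_\gamma X_\gamma(\RR)/\Gamma_\gamma(\RR)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{AdGF}}]\label{thm:closed}
If $M$ is the coarse moduli space of a real stack $\cX$, then
$\va{\cX(\RR)}\to M(\RR)$ is a closed map.
\end{theorem}

\begin{theorem}\label{thm:discrete}
Inequality \eqref{eq:ST} holds for every real stack $\cX$ such that only finitely
many points of $\va{\cX(\CC)}$ have non-trivial automorphisms.
\end{theorem}

The locus of non-trivial stabilizers is Zariski closed, so it is finite if and only
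if it is discrete. Thus Theorem \ref{thm:discrete} is \cite[Theorem 1.5]{AdGF}
without the hypothesis that $\cX$ be proper.

In \cite{AdGF}, Theorem \ref{thm:closed} is reduced to Theorem \ref{thm:quotient} by
an \'etale-local structure theorem over $\RR$, whose proof uses henselization and a
limit argument. We need no local structure. On the space of descent data attached to
any one atlas, Theorem \ref{thm:closed} is just the properness of the diagonal.
Theorem \ref{thm:discrete} then follows from one short exact sequence of sheaves.

\subsection{Smith--Thom for stacky curves.}
Our curves need not be proper or connected.

\begin{theorem}\label{thm:curves}
Inequality \eqref{eq:ST} holds for $[X/\Gamma]$, for every action of a finite
$\RR$-group scheme $\Gamma$ on a smooth real curve $X$.
\end{theorem}

For abelian $\Gamma$ and for faithful actions, this is \cite[Theorem 1.6]{AdGF}. The
proof there computes both sides of \eqref{eq:ST}. It determines the stabilizers as
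real group schemes, uses uniformization to describe the components of the real
locus, and works out how these lie over the coarse curve. We omit all of this.
A faithful action on a connected complex curve falls under Theorem
\ref{thm:discrete}, and the abelian case follows by counting orbits (Section
\ref{sec:abelian}). For an arbitrary action with kernel $K$, we use Schur's lemma to
compare $[X/\Gamma]$ with $[(X\times\mathrm{Irr}(K))/(\Gamma/K)]$, to which Theorem
\ref{thm:discrete} again applies (Section \ref{sec:general}).

\subsection{Split gerbes.}
Let $H\to U$ be a finite \'etale group scheme over a real variety, and let $[U/H]$
be its classifying stack. For a path $\gamma$ in $U(\CC)$, write $\gamma_*$ for
transport along $\gamma$ in the covering $H(\CC)\to U(\CC)$.

\begin{theorem}[{\cite[Theorem 1.7]{AdGF}}]\label{thm:gerbe}
Let $p,q\in U(\RR)$.
\begin{enumerate}
\item Let $\gamma$ be a path in $U(\CC)$ from $p$ to $q$, and let $\omega$ be the
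loop at $q$ that follows $\gamma^{-1}$ and then $\sigma\circ\gamma$. Then
$\sigma\gamma_*=\omega_*\gamma_*\sigma$ on $H_p(\CC)$.
\item The group $\pi_1(U(\RR),p)$ acts $G$-equivariantly on $H_p(\CC)$, hence acts
on $\HH^1(G,H_p(\CC))$.
\item The map $\va{[U/H](\RR)}\to U(\RR)$ is a covering. Its fiber over $p$ is
$\HH^1(G,H_p(\CC))$, and its monodromy is the action in item 2.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:curves} also removes the conditions on $H$ from
\cite[Corollary 1.8]{AdGF}.

\begin{corollary}\label{cor:gerbe}
If $U$ is a smooth real curve, then \eqref{eq:ST} holds for $[U/H]$.
\end{corollary}

\subsection{Relation to earlier work.}
The description of the real locus by descent data (Lemma \ref{lem:descent}) is
\cite[Theorem 1.4]{AdGF-grp}; see also \cite{Virk} for fixed points of groupoids and
\cite{MMW} for real points of quotient stacks. We prove it by Weil restriction.
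Improving an atlas by means of finite \'etale covers is a known device, see for
instance \cite{Chr}. The group-theoretic bound in Lemma \ref{lem:fiber} is due to
Sawin, see \cite[Proposition 1.8]{AdGF-grp}.

We keep three ideas from \cite{AdGF}: pushing the constant sheaf forward to the
coarse space, viewing a faithful quotient of a curve as a stack with isolated
stabilizers (noted there for proper curves), and reducing the abelian case to the
faithful one at the cost of a factor $\#K$. The auxiliary stack of Section
\ref{sec:general} is the dual of a gerbe in the sense of \cite{HHPSA,TT}, and our
comparison of inertia stacks is an elementary case of the Clifford-theoretic
comparison of Tang and Tseng \cite{TT}. To our knowledge, the use of this dual to
bound the real locus is new.

\subsection{Organization of the paper.}
Section \ref{sec:notation} lists the standard facts that we use. Section
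\ref{sec:real} proves Theorems \ref{thm:quotient}--\ref{thm:discrete}, Section
\ref{sec:curves} treats curves, and Section \ref{sec:gerbes} treats split gerbes.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Groups and topological spaces.}
We write $k(A)$ for the number of conjugacy classes of a finite group $A$, and $T^g$
for the fixed locus of a map $g\colon T\to T$. Cohomology is sheaf cohomology.
We use three classical facts.
\begin{itemize}
\item \emph{Smith's inequality} \cite[III.7]{Bredon}. If $\sigma$ is an involution
of a finite-dimensional metrizable space $T$, then $h^*(T^\sigma)\le h^*(T)$.
\item \emph{Proper base change.} If $f\colon T\to T'$ is a continuous closed map with
finite fibers between locally compact Hausdorff spaces, then
$\HH^*(T,\ZZ/2)=\HH^*(T',f_*\ZZ/2)$, and the stalk of $f_*\ZZ/2$ at $y$ is
$(\ZZ/2)^{f^{-1}(y)}$.
\item \emph{Transfer} \cite[III.2]{Bredon}. If a finite group $A$ acts smoothly on a
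manifold $T$, then $\HH_*(T/A,\CC)\simeq\HH_*(T,\CC)^A$.
\end{itemize}

\subsection{Algebraic stacks.}
The diagonal of a real stack $\cX$ is finite and unramified. The space
$\va{\cX(\CC)}$ carries the quotient topology from $U(\CC)$, for any \'etale atlas
$U\to\cX$. It is the Hausdorff complex analytic space $M(\CC)$, where $M$ is the
coarse moduli space \cite{KM}. Smith's inequality applies to it, and
$M(\RR)=M(\CC)^\sigma$. By definition, $\va{\cX(\RR)}$ carries the quotient topology
from $V(\RR)$, for any \'etale atlas $V\to\cX$ such that
$V(\RR)\to\va{\cX(\RR)}$ is onto \cite[Definition 7.5 and Proposition 7.6]{dGF}.

\section{Topology of the real locus}\label{sec:real}

Let $\cX$ be a real stack and $f\colon\va{\cX(\RR)}\to\va{\cX(\CC)}$ the natural
map. Fix an \'etale atlas $U\to\cX$ with $U$ quasi-projective over $\RR$, for
instance affine. The scheme $R=U\times_\cX U$ is finite over $U\times U$. We view its
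complex points as arrows between points of $U(\CC)$.

\subsection{Real points as descent data.}
Put
\[
Z=\{\varphi\in R(\CC)\mid\sigma(\varphi)=\varphi^{-1}\}.
\]
Each $\varphi\in Z$ is an arrow $\sigma(u)\to u$, and we write $u=\tau(\varphi)$. Set
$\varphi\sim a\varphi\sigma(a)^{-1}$ for every arrow $a$ with source $u$.

\begin{lemma}\label{lem:descent}
Galois descent gives a homeomorphism $Z/{\sim}\simeq\va{\cX(\RR)}$, under which $f$
is induced by $\tau$. This space is locally compact and Hausdorff.
\end{lemma}

\begin{proof}
For an $\RR$-scheme $T$, let $V(T)$ be the set of isomorphism classes of objects
$\xi\in\cX(T)$ equipped with a lift of $\xi_\CC$ to $U(T_\CC)$. By descent along
$T_\CC\to T$,
\[
V(T)=\{\varphi\in R(T_\CC)\mid\sigma(\varphi)=\varphi^{-1}\}.
\]
So $V$ is the real form of the quasi-projective scheme $R_\CC$ with real structure
$\varphi\mapsto\sigma(\varphi)^{-1}$, and $V(\RR)=Z$. If $T$ is a $\CC$-scheme, then
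$T_\CC=T\sqcup T$, and a point of $V(T)$ is an object with two lifts to $U$. Hence
the forgetful map $V\to\cX$ becomes $U\times_\cX U\to\cX$ over $\CC$, and is an
\'etale atlas. Every real object lifts to $V$, because every complex object lifts to
$U$. Therefore $Z\to\va{\cX(\RR)}$ is a quotient map, and its fibers are the
isomorphism classes of descent data, that is, the classes of $\sim$.

The quotient map is open because $V\times_\cX V\to V$ is \'etale, and the relation
$\sim$ is closed because $V\times_\cX V\to V\times V$ is finite. This gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Let $E=\Gamma(\CC)\rtimes G$, which acts on $X(\CC)$, and let $J$ be the set of
involutions in $E\setminus\Gamma(\CC)$. An element $\gamma\sigma$ lies in $J$ exactly
when $\gamma$ is a cocycle. So for $U=X$ and $R=\Gamma\times X$, Lemma
\ref{lem:descent} reads
\begin{equation}\label{eq:real}
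\va{[X/\Gamma](\RR)}=\Big(\coprod_{s\in J}X(\CC)^s\Big)\Big/\Gamma(\CC),
\qquad a\cdot(s,x)=(asa^{-1},ax).
\end{equation}
The orbits of $\Gamma(\CC)$ on $J$ are the classes in $\HH^1(G,\Gamma(\CC))$. The
element $\gamma\sigma$ has fixed locus $X_\gamma(\RR)$ and centralizer
$\Gamma_\gamma(\RR)$.
\end{proof}

\subsection{The map to the coarse moduli space.}
We show that $f$ is closed and bound its fibers.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The proper map $R(\CC)\to U(\CC)\times U(\CC)$ sends the closed subset $Z$ into the
graph of $\sigma$. Hence $\tau\colon Z\to U(\CC)$ is closed. Let
$B\subset\va{\cX(\RR)}$ be closed, with preimage $Z_B\subset Z$. The preimage of
$f(B)$ in $U(\CC)$ is $\tau(Z_B)$, which is closed. So $f(B)$ is closed in
$\va{\cX(\CC)}=M(\CC)$, and therefore in $M(\RR)$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $x\in\va{\cX(\CC)}^\sigma$ have automorphism group $A$. Then
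$\#f^{-1}(x)\le k(A)$, with equality if $A$ is trivial.
\end{lemma}

\begin{proof}
Lift $x$ to $u\in U(\CC)$ and let $P\ne\emptyset$ be the set of arrows
$\sigma(u)\to u$. The group $A$ acts on $P$ by
$a\cdot\varphi=a\varphi\sigma(a)^{-1}$, and $f^{-1}(x)=(P\cap Z)/A$. If $a$ fixes
both $\varphi$ and $\psi$, it commutes with $\psi\varphi^{-1}$. So $\#P^a$ is at most
the order of the centralizer $C_A(a)$, and Burnside's formula gives
\[
\#(P/A)=\frac1{\#A}\sum_{a\in A}\#P^a\le\frac1{\#A}\sum_{a\in A}\#C_A(a)=k(A).
\]
If $A$ is trivial, then $P=\{\varphi\}$. As $\sigma(\varphi)^{-1}\in P$, we get
$\varphi\in Z$.
\end{proof}

\subsection{Smith--Thom for stacks with isolated stabilizers.}
Here both sides of \eqref{eq:ST} can be compared with the coarse space.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $\delta=\sum_{x\in M(\CC)}\big(k(\Aut(x))-1\big)$, a finite sum. Since
$\cI_\cX\to\cX$ is finite and unramified, its identity section is open and closed.
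Thus $\va{\cI_\cX(\CC)}$ is the disjoint union of $M(\CC)$ and $\delta$ points.

The image $F$ of $f$ is closed in $M(\RR)$ by Theorem \ref{thm:closed}, and has
finite complement by Lemma \ref{lem:fiber}. It is therefore also open, and
$h^*(F)\le h^*(M(\RR))$. On $F$, consider the exact sequence
\[
0\to\ZZ/2\to f_*\ZZ/2\to\mathcal Q\to0.
\]
The stalk $\mathcal Q_x$ has dimension $\#f^{-1}(x)-1$. By Lemma \ref{lem:fiber},
$\mathcal Q$ has finite support and total dimension at most $\delta$. The long exact
sequence and Smith's inequality give
\[
h^*(\va{\cX(\RR)})\le h^*(F)+\delta\le h^*(M(\CC))+\delta
=h^*(\va{\cI_\cX(\CC)}).\qedhere
\]
\end{proof}

\section{Smith--Thom for quotients of real curves}\label{sec:curves}

This section proves Theorem \ref{thm:curves}. We write $X$ and $\Gamma$ also for
$X(\CC)$ and $\Gamma(\CC)$, and keep the notation $J\subset E=\Gamma\rtimes G$. For a
subset $P\subset E$ stable under conjugation by $\Gamma$, put
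\[
X[P]=\Big(\coprod_{g\in P}X^g\Big)\Big/\Gamma .
\]
Then $\va{[X/\Gamma](\RR)}=X[J]$ by \eqref{eq:real}, and
$\va{\cI_{[X/\Gamma]}(\CC)}=X[\Gamma]$ by the definition of inertia. We must show
that $h^*(X[J])\le h^*(X[\Gamma])$.

\subsection{Reduction to a connected curve.}\label{sec:reduction}
Both sides are additive over the $E$-orbits of components of $X$. So assume that there
is one orbit, and that $X[J]\neq\emptyset$. Some $s\in J$ then fixes a point, and
preserves the component $Y$ containing it. In particular $\Gamma$ permutes the
components transitively. Replacing $X$ by $Y$, the group $\Gamma$ by the stabilizer
of $Y$, and $\sigma$ by $s$ changes neither $X[J]$ nor $X[\Gamma]$. If $Y$ is a
point, Theorem \ref{thm:discrete} applies. We may thus assume that $X$ is a connected
Riemann surface.

Let $K\subset\Gamma$ be the kernel of the action. Put $Q=\Gamma/K$ and
$\bar E=E/K=Q\rtimes G$, and let $\bar J$ be the set of involutions in
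$\bar E\setminus Q$. We use the notation $X[P]$ for subsets of $\bar E$ as well.

For $t\in\bar J$, the real locus $X^t$ is a finite disjoint union of circles and open
intervals. The quotient of one of these by a finite group of diffeomorphisms is a
connected one-manifold, possibly with boundary, because a stabilizer acts locally
either trivially or by a reflection. Such a quotient is a circle or an interval, so
its $h^*$ is $1$ or $2$.

\subsection{Faithful actions and abelian groups.}\label{sec:abelian}
A non-trivial automorphism of the connected algebraic curve $X$ has finitely many
fixed points. So Theorem \ref{thm:discrete} applies to $[X/Q]$ and gives
\begin{equation}\label{eq:faithful}
h^*(X[\bar J])\le h^*(X[Q]).
\end{equation}
This is Theorem \ref{thm:curves} when $K$ is trivial.

\begin{proof}[Proof of Theorem \ref{thm:curves} for abelian $\Gamma$]
Consider the pairs $(t,C)$ with $t\in\bar J$ and $C$ a component of $X^t$. For such a
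pair, let $S\subset\Gamma$ be its stabilizer and $J_t\subset J$ the set of
involutions lifting $t$. Taking one pair in each $\Gamma$-orbit, we have
\[
X[\bar J]=\coprod C/S,\qquad X[J]=\coprod\,(J_t\times C)/S.
\]
An orbit of $S$ in $J_t$, with stabilizer $S'$, contributes the component $C/S'$ to
$X[J]$. We have $h^*(C/S')\le[S:S']\,h^*(C/S)$: this is an equality if $S'=S$, and
otherwise $h^*(C/S')\le2\le[S:S']$. The indices add up to $\#J_t\le\#K$. With
\eqref{eq:faithful}, this gives
\[
h^*(X[J])\le\#K\cdot h^*(X[\bar J])\le\#K\cdot h^*(X[Q]).
\]
As $\Gamma$ is abelian, $X[\Gamma]=\coprod_{g\in\Gamma}X^g/Q$ consists of $\#K$
copies of $X[Q]$.
\end{proof}

\subsection{Arbitrary groups.}\label{sec:general}
We now drop the assumption on $\Gamma$. This also covers a faithful action on a
disconnected curve, which may acquire a kernel in Section \ref{sec:reduction}.

Let $\Theta$ be the set of irreducible complex characters of $K$. For
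$\theta\in\Theta$, let $V_\theta$ be the corresponding representation and
$e_\theta\in\CC[K]$ its central idempotent, so that
$e_\theta\CC[K]=\End(V_\theta)$. The group $\bar E$ acts on $\Theta$ by conjugation,
and diagonally on
\[
X'=X\times\Theta .
\]
This makes $X'$ a smooth real curve with an action of $Q$ over $\RR$, free outside a
finite set. By Theorem \ref{thm:discrete},
\begin{equation}\label{eq:dual}
h^*(X'[\bar J])\le h^*(X'[Q]).
\end{equation}

For a coset $c\in\bar E$, let $W_c\subset\CC[E]$ be the space of elements that are
supported on $c$ and commute with $K$. It is the direct sum of the spaces
$L_{c,\theta}=e_\theta W_c$. Conjugation by $q\in Q$ maps $L_{c,\theta}$ onto
$L_{qcq^{-1},q\theta}$.

\begin{lemma}\label{lem:schur}
The space $L_{c,\theta}$ is a line if $c\theta=\theta$, and is zero otherwise. If
$r\in Q$ fixes $\theta$, then $r$ acts trivially on $L_{r^j,\theta}$ for all
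$j\ge1$.
\end{lemma}

\begin{proof}
Choose $g\in c$. Then $L_{c,\theta}$ consists of the elements $ag$ with
$a\in\End(V_\theta)$ and $ba=a(gbg^{-1})$ for all $b\in K$. By Schur's lemma, a
non-zero solution $a$ exists exactly when $c\theta=\theta$, and it is then invertible
and unique up to a scalar. Now take $c=r$. The element $ag$ commutes with $K$, hence
with $a$, and cancelling $a$ gives $ag=ga$. So $(ag)^j=a^jg^j$ spans
$L_{r^j,\theta}$ and commutes with $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By \eqref{eq:dual}, it suffices to prove that
\[
h^*(X[J])\le h^*(X'[\bar J])\qquad\text{and}\qquad h^*(X[\Gamma])=h^*(X'[Q]).
\]
These four spaces are finite disjoint unions of points, intervals, circles and smooth
complex algebraic curves. Their homology has no torsion, so we may compute $h^*$ using
homology with complex coefficients.

Let $P$ be $\bar J$ or $Q$, and let $\widetilde P$ be its preimage in $E$. Apply the
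transfer, taking invariants first under $K$ and then under $Q$. Since
$(X')^c=X^c\times\Theta^c$, Lemma \ref{lem:schur} gives
\begin{equation}\label{eq:compare}
\begin{aligned}
\HH_*(X[\widetilde P])&=\Big(\bigoplus_{c\in P}\HH_*(X^c)\otimes W_c\Big)^Q
 =\bigoplus_{(c,C)}\big(\HH_*(C)\otimes L_{c,\theta}\big)^S,\\
\HH_*(X'[P])&=\Big(\bigoplus_{c\in P}\HH_*(X^c\times\Theta^c)\Big)^Q
 =\bigoplus_{(c,C)}\HH_*(C)^S .
\end{aligned}
\end{equation}
Both sums on the right run over representatives of the $Q$-orbits of pairs $(c,C)$,
where $c\in P$ and $C$ is a component of $(X')^c$. The character $\theta$ is defined
by $C\subset X\times\{\theta\}$, and $S\subset Q$ is the stabilizer of the pair. We
compare the sums term by term.

\medskip\noindent\textbf{Step 1:} \emph{the real loci.} Take $P=\bar J$. Then $C$ is
an interval or a circle. As a representation of $S$, the space $\HH_*(C)$ is
$\mathbf 1$ or $\mathbf 1\oplus\varepsilon$, with $\varepsilon$ one-dimensional. No
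character occurs in it more often than the trivial one, so
$\dim(\HH_*(C)\otimes L_{c,\theta})^S\le\dim\HH_*(C)^S$. Since
$J\subset\widetilde P$, the space $X[J]$ is open and closed in $X[\widetilde P]$.
Hence $h^*(X[J])\le h^*(X'[\bar J])$.

\medskip\noindent\textbf{Step 2:} \emph{the inertia.} Take $P=Q$, so that
$\widetilde P=\Gamma$. We claim that $S$ acts trivially on $L_{c,\theta}$. If $c=1$,
this line is spanned by $e_\theta$, which $S$ fixes. If $c\ne1$, then $C$ is a point
$(x,\theta)$. The finite group $S$ acts faithfully on the connected Riemann surface
$X$ and fixes $x$. It therefore acts faithfully on the tangent line at $x$, and is
cyclic. As $c\in S$, the claim follows from Lemma \ref{lem:schur} applied to a
generator of $S$. By \eqref{eq:compare}, $h^*(X[\Gamma])=h^*(X'[Q])$.
\end{proof}

\section{Topology of split gerbes}\label{sec:gerbes}

\begin{proof}[Proof of Theorem \ref{thm:gerbe}]
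The involution $\sigma$ of $H(\CC)$ carries lifts of $\gamma$ to lifts of
$\sigma\circ\gamma$. Hence
\[
\sigma\gamma_*=(\sigma\circ\gamma)_*\sigma=\omega_*\gamma_*\sigma,
\]
which is item 1. In particular, transport along a path in $U(\RR)$ is an isomorphism
of $G$-groups, which gives item 2.

For item 3, apply Lemma \ref{lem:descent} over each affine open subset of $U$, with
$R=H$. The space $Z$ consists of the cocycles in the fibers of $H(\CC)$ over real
points. Over a small contractible open neighborhood $W\subset U(\RR)$ of $p$,
transport identifies $H(\CC)|_W$ with $W\times H_p(\CC)$ as a bundle of $G$-groups.
It thus identifies the part of $Z/{\sim}$ above $W$ with
$W\times\HH^1(G,H_p(\CC))$. So the map is a covering, and its monodromy is induced
by transport.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gerbe}]
We may assume that $U$ is connected, so that $H$ is a form of a constant group $A$.
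The $\Aut(A)$-torsor $X=\Isom_U(H,A_U)$ over $U$ is a smooth real curve, and
$[U/H]\simeq[X/(A\rtimes\Aut(A))]$, where $A$ acts trivially on $X$. Apply Theorem
\ref{thm:curves}.
\end{proof}

\end{document}
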